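\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rmk}{Remark}
\newenvironment{remark}{\begin{rmk}\rm}{\end{rmk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Sep}{\vert{\mathcal S}\vert}

\title[A Maximum Principle for Invariant Hypersurfaces]{Invariant Hypersurfaces and Nodal Components through a Maximum Principle for Residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Cano, Mattei and Ravara-Vago proved that, after a nodal reduction of singularities of a non-dicritical codimension one foliation without saddle nodes on $({\mathbb C}^n,0)$, an invariant hypersurface passes through each component of the exceptional divisor minus the nodal separator set. We give a short proof that needs neither a reduction to dimension two nor the two-dimensional theorem.
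\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the distribution of the invariant hypersurfaces of a codimension one holomorphic foliation along the exceptional divisor of a reduction of singularities. We consider GH-foliations, that is, non-dicritical foliations without saddle nodes, and we give a direct proof of the main result of Cano, Mattei and Ravara-Vago \cite{CMR}:

\begin{theorem}
\label{teo:main}
Let ${\mathcal F}_0$ be a GH-foliation on $({\mathbb C}^n,0)$, let
$$
\pi:(M,E,{\mathcal F})\rightarrow (({\mathbb C}^n,0),\emptyset,{\mathcal F}_0)
$$
be a nodal reduction of singularities and let $\Sep$ be the support of its nodal separator set. Then each connected component $C$ of $E\setminus\Sep$ meets the strict transform $H$ of an invariant hypersurface $H_0$ of ${\mathcal F}_0$, and $H\cap E\subset C$.
\end{theorem}

The existence of invariant hypersurfaces goes back to a question of Thom. It was established by Camacho and Sad \cite{CS} in dimension two, and for non-dicritical foliations by Cano and Cerveau \cite{CC} in dimension three and by Cano and Mattei \cite{CM} in general. Jouanolou's examples \cite{Jou} show that it may fail in the dicritical case. The two-dimensional refinement that takes nodal corners into account is due to Ortiz-Bobadilla, Rosales-Gonz\'alez and Voronin \cite{ORV}; see also \cite{CR,MM}.

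In \cite{CMR}, Theorem \ref{teo:main} is deduced from \cite{ORV} by an induction on the number of blow-ups, the theory of two-equireduction and the construction of a suitably transversal surface. We use none of these. Our argument takes place on $M$ and has three ingredients.
\begin{enumerate}
\item Since $M$ is simply connected near $\pi^{-1}(0)$, each invariant hypersurface $D_j\subset M$, exceptional or not, has a global residue $\lambda_j\in{\mathbb C}^*$.
\item The residue theorem gives $\sum\lambda_jD_j\cdot\gamma=0$ on the rational curves $\gamma$ that come from lines in the fibers of the blow-ups.
\item A divisor $\sum m_iE_i$, with all $m_i>0$, has negative degree on these curves.
\end{enumerate}
Among the components $E_i$ belonging to $C$, take one for which $\vert\lambda_i\vert/m_i$ is largest. Comparing (2) and (3) shows at once that this component meets the desired $H$.

The proof of (1) also yields, in a paragraph, the second result of \cite{CMR}, which is obtained there by a combinatorial study of the dual complex of $E$:

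\begin{theorem}
\label{teo:count}
In the situation of Theorem \ref{teo:main}, assume that $E\neq\emptyset$. If there are $s$ nodal separating blocks, the number of connected components of $E\setminus\Sep$ is $s+1$.
\end{theorem}

Several of the ideas we combine are known. The gluing of local invariant hypersurfaces is the argument of Cano and Cerveau \cite{CC}, and (2) is a form of the Camacho-Sad index formula. In dimension two, this formula has been played against the negativity of the intersection form by Camacho \cite{Cam}, Sebastiani \cite{Seb} and Toma \cite{Tom}. The closest arguments are those of Camacho and Rosas \cite{CR}, who follow the real parts of the indices along the dual tree, and of Santos \cite{San}, who uses the residual divisor $\sum\lambda_jD_j$ on surfaces. In any dimension, this divisor corresponds to the divisorial model of Cano and Corral \cite{CCo}; we construct what we need of it directly. The choice of an extremal ratio is modelled on the usual proofs of the negativity lemma, see \cite{KM}.

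Apart from the definitions, we take nothing from the papers on foliations quoted above. The external tools are the residue theorem on ${\mathbb P}^1$, Remmert's theorem that the image of an analytic set by a proper holomorphic map is analytic, and the following fact \cite[II.3.3 and II.4.11]{God}: the sections and the cohomology of a sheaf over a compact subset of a manifold are the direct limits of those over its neighborhoods.

\section{Preliminaries}

We recall the parts of the definitions in \cite{CMR} that will be used. If $\pi$ is the identity, then $E=\emptyset$ and there is nothing to prove. Otherwise $\pi=\pi_1\circ\cdots\circ\pi_N$, where $M_0=({\mathbb C}^n,0)$, $M_N=M$ and $\pi_i:M_i\rightarrow M_{i-1}$ is a blow-up with non singular connected center of codimension at least two. The space $M$ is a germ along the compact connected set $K=\pi^{-1}(0)$. Put $I=\{1,\ldots,N\}$. For $i\in I$, let $P_i\subset M_i$ be the exceptional divisor of $\pi_i$ and let $E_i\subset M$ be its strict transform. Each $E_i$ is non singular, each $E_i\cap K$ is non empty and connected, and $K\subset E=\bigcup_{i\in I}E_i$.

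We represent $\pi$ by a proper map over a small ball $B$ centered at the origin. As $B$ shrinks, the sets $\pi^{-1}(B)$ form a basis of neighborhoods of $K$. The map $\pi$ sends $\pi^{-1}(B)\setminus E$ isomorphically onto $B\setminus\pi(E)$, and $\pi(E)$ is analytic of codimension at least two.

\subsection{Simple Points}
To say that $\pi$ is a reduction of singularities of a GH-foliation means that the points of $K$ are {\em simple}, in the following sense \cite[Section 4.1]{CMR}. Each $p\in K$ is the center of a coordinate polydisc $U_p$ in which $\mathcal F$ is generated by $x_1\cdots x_\tau\,\eta$, where
$$
\eta=\sum_{k=1}^\tau b_k(x_1,\ldots,x_\tau)\frac{dx_k}{x_k},
$$
the $b_k$ are holomorphic and
\begin{equation}
\label{eq:nonres}
\sum_{k=1}^\tau \nu_kb_k(p)\neq0\quad\text{for all }\nu\in{\mathbb Z}_{\geq0}^\tau\setminus\{0\}.
\end{equation}
Moreover $E\cap U_p=(x_1\cdots x_e=0)$, with $e=\tau$ or $e=\tau-1$. By \eqref{eq:nonres}, we may assume that the $b_k$ have no zeros in $U_p$. Then the singular locus of $\mathcal F$ in $U_p$ is the union of the sets $(x_k=x_l=0)$, for $1\leq k<l\leq\tau$.

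\begin{lemma}
\label{lem:constant}
The quotient $b_l/b_k$ is constant on $(x_k=x_l=0)$.
\end{lemma}
\begin{proof}
Put $\xi_k=x_k\partial/\partial x_k$ and take an index $m\leq\tau$ different from $k$ and $l$. Evaluating $\eta\wedge d\eta=0$ on $\xi_k,\xi_l,\xi_m$, we get
$$
b_k(\xi_lb_m-\xi_mb_l)+b_l(\xi_mb_k-\xi_kb_m)+b_m(\xi_kb_l-\xi_lb_k)=0.
$$
On $(x_k=x_l=0)$ this reads $b_l\,\xi_mb_k=b_k\,\xi_mb_l$. Hence $b_l/b_k$ does not depend on $x_m$ there.
\end{proof}

\subsection{Nodal Separating Blocks}
An irreducible component of $\operatorname{Sing}({\mathcal F})$ is {\em nodal} when the constant in Lemma \ref{lem:constant} is a negative real number, necessarily irrational by \eqref{eq:nonres}. It is a {\em real saddle} when the constant is a positive real number. A {\em nodal separating block} is a connected component of the union of the nodal components that meets no components of $\operatorname{Sing}({\mathcal F})$ other than nodal ones and real saddles. The set $\Sep$ is the union of these blocks. The reduction $\pi$ is {\em nodal} if every irreducible component of a block lies in two components of $E$. (Section 5 of \cite{CMR} asks this of all the nodal components, which is more than we need.)

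\section{The Residual Divisor}

\subsection{The Divisor of Invariant Hypersurfaces}

\begin{lemma}
\label{lem:divisor}
The local hypersurfaces $(x_1\cdots x_\tau=0)$ define a divisor $D=\bigcup_{j\in J}D_j$ near $K$, where $J\supset I$ is finite, $D_i=E_i$ for $i\in I$, each $D_j$ is non singular and each $D_j\cap K$ is non empty and connected. For $j\in J\setminus I$, the hypersurface $D_j$ is the strict transform of an invariant hypersurface of ${\mathcal F}_0$.
\end{lemma}
\begin{proof}
Take $q\in K\cap U_p$. The set $\Lambda=\{k\leq\tau;\ x_k(q)=0\}$ is non empty, since $q\in E$. By Lemma \ref{lem:constant}, the vectors $(b_k(q))_{k\in\Lambda}$ and $(b_k(p))_{k\in\Lambda}$ are proportional. If $\alpha$ is an analytic arc centered at $q$ and not contained in $(x_1\cdots x_\tau=0)$, then $\alpha^*\eta$ has residue
$$
\sum_{k\in\Lambda}\ord(x_k\circ\alpha)\,b_k(q),
$$
which is nonzero by \eqref{eq:nonres}. Thus $\alpha$ is not invariant. It follows that the germ of $(x_1\cdots x_\tau=0)$ at $q$ is the union of all the invariant germs of hypersurface at $q$. This description does not involve $p$. So the local divisors agree at the points of $K$, and they define a divisor $D$ in a neighborhood of $K$.

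The closure $D'$ of $D\setminus E$ is non singular, being locally either empty or $(x_\tau=0)$. The compact analytic set $D'\cap K$ has finitely many connected components. Near $K$, the hypersurface $D'$ splits accordingly into disjoint pieces $D_j$, with $j\in J\setminus I$. For a small ball $B$, the set $\pi(D_j\cap\pi^{-1}(B))$ is analytic by Remmert's theorem. Since $\pi$ is an isomorphism outside $E$ and $D_j\setminus E$ is dense in $D_j$, this set is an invariant hypersurface through the origin with strict transform $D_j$.
\end{proof}

We now fix the representative of $M$. Shrink the $U_p$ so that the hyperplanes $(x_k=0)$, $k\leq\tau$, are exactly the non empty sets $D_j\cap U_p$, and take $M=\bigcup_{p\in K}U_p$. We take the polydiscs small enough for the components of $\operatorname{Sing}({\mathcal F})$ and the blocks in $M$ to represent those of the germ. A point of $U_p$ is joined to $p$ by a segment, which stays in every $D_j$ containing that point. Therefore {\em the sets $D_j$ and $D_j\cap E$ are connected, and every connected component of $D_i\cap D_j$ meets $K$.} The connected components of the sets $D_i\cap D_j$, $i\neq j$, are the irreducible components of $\operatorname{Sing}({\mathcal F})$.

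In each chart we write $x_j$ for the coordinate defining $D_j$, and $b_j$ for the coefficient of $dx_j/x_j$ in $\eta$. The form $\eta$ is a generator of $\mathcal F$ divided by a reduced equation of $D$, so it is unique up to a unit. Its residue along $D_j$ is $b_j\vert_{D_j}$. Thus $b_j/b_i$ is a well defined function on $D_i\cap D_j$, locally constant by Lemma \ref{lem:constant}.

\subsection{Global Residues}

\begin{lemma}
\label{lem:cocycle}
Let $G$ be an abelian group. Consider locally constant maps $c_{ij}:D_i\cap D_j\rightarrow G$, for $i,j\in J$, such that $c_{ij}c_{jk}=c_{ik}$ on $D_i\cap D_j\cap D_k$. Then there are elements $g_j\in G$ such that $c_{ij}=g_j/g_i$.
\end{lemma}
\begin{proof}
For a small ball $B$, the manifold $\pi^{-1}(B)$ is simply connected. Indeed, a loop can be pushed off the hypersurface $E$, and $B\setminus\pi(E)$ is simply connected because $\pi(E)$ has complex codimension at least two. Hence
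$$
H^1(K,G)=\varinjlim H^1(\pi^{-1}(B),G)=0.
$$
For each $p\in K$, choose a component $D_i$ through $p$ and put $g^p_j=c_{ij}(p)$ whenever $p\in D_j$. Then $c_{jk}=g^p_k/g^p_j$ on $D_j\cap D_k\cap U_p$. So the quotient $g^p_j/g^q_j$ is the same for all the $D_j$ through a given point of $K\cap U_p\cap U_q$. These quotients form a locally constant cocycle on the covering $\{K\cap U_p\}$ of $K$, and this cocycle is a coboundary. That is, there are locally constant maps $h_p:K\cap U_p\rightarrow G$ such that the $h_pg^p_j$ glue to a locally constant map $g_j$ on $D_j\cap K$. This map is constant, as $D_j\cap K$ is connected. The equality $c_{ij}=g_j/g_i$ holds on $D_i\cap D_j\cap K$, hence on every connected component of $D_i\cap D_j$.
\end{proof}

Applying Lemma \ref{lem:cocycle} to $G={\mathbb C}^*$ and $c_{ij}=b_j/b_i$, we obtain numbers $\lambda_j\in{\mathbb C}^*$ such that
\begin{equation}
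\label{eq:residues}
b_j/b_i=\lambda_j/\lambda_i\quad\text{on }D_i\cap D_j.
\end{equation}
In particular, a component of $D_i\cap D_j$ is nodal exactly when $\lambda_j/\lambda_i<0$.

\subsection{The Index Formula}
For a holomorphic map $\gamma:{\mathbb P}^1\rightarrow M$ and a divisor $A$, put $A\cdot\gamma=\deg\gamma^*{\mathcal O}(A)$, and extend this by linearity. If the image of $\gamma$ is not contained in $D_j$, then $D_j\cdot\gamma=\sum_t\ord_t(x_j\circ\gamma)\geq0$.

\begin{lemma}
\label{lem:index}
If the image of $\gamma$ lies in $D_i$ and in no other $D_j$, then
$$
\sum_{j\in J}\lambda_j\,D_j\cdot\gamma=0.
$$
\end{lemma}
\begin{proof}
In each chart $U_p$ with $p\in D_i$, write $y_p=x_i$ and
$$
\eta_p=\frac{\eta}{b_i}=\frac{dy_p}{y_p}+\theta_p,\qquad
\theta_p=\sum_{j\neq i}\frac{b_j}{b_i}\frac{dx_j}{x_j}.
$$
On $U_p\cap U_q$ there are units $u,g$ with $y_p=uy_q$ and $\eta_p=g\eta_q$. Both forms have residue $1$ along $D_i$, so $g=1+hy_q$ with $h$ holomorphic. Then
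$$
\frac{du}{u}+\theta_p-\theta_q=\eta_p-\eta_q=h\,dy_q+hy_q\theta_q,
$$
and the pull-back of the right hand side by $\gamma$ is zero.

Let $(v_p)$ be a nonzero meromorphic section of $\gamma^*{\mathcal O}(D_i)$, so that $v_p=(u\circ\gamma)v_q$. By the last formula, the forms $dv_p/v_p+\gamma^*\theta_p$ glue to a meromorphic $1$-form on ${\mathbb P}^1$. By \eqref{eq:residues}, the sum of its residues is
$D_i\cdot\gamma+\sum_{j\neq i}(\lambda_j/\lambda_i)\,D_j\cdot\gamma$.
This sum is zero by the residue theorem.
\end{proof}

\section{The Complement of the Separator Set}

Each $E_i\setminus\Sep$ is the complement of a proper analytic subset in a connected manifold, so it is connected. For a connected component $C$ of $E\setminus\Sep$, we put
$$
I_C=\{i\in I;\ E_i\setminus\Sep\subset C\}.
$$
These sets are non empty and form a partition of $I$.

\begin{lemma}
\label{lem:separator}
Let $i,j\in J$ be distinct.
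\begin{enumerate}
\item[a)] If $D_i\cap D_j\neq\emptyset$ and $\lambda_j/\lambda_i$ is not a negative real number, then $D_i\cap D_j\not\subset\Sep$.
\item[b)] If $j\notin I$, then $D_j\cap\Sep=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) A point of $D_i\cap D_j$ on no third component of $D$ belongs to no nodal component.

b) Suppose that $z\in D_j$ belongs to a block. The quotients of the residues of the components of $D$ through $z$ are real, and one of them is negative. Hence $\lambda_k/\lambda_j<0$ for some $D_k$ through $z$. The component of $D_j\cap D_k$ through $z$ is then nodal, so it is part of the block. But it does not lie in two components of $E$, contrary to the fact that $\pi$ is nodal.
\end{proof}

The following proof is not used in the last section.

\begin{proof}[Proof of Theorem \ref{teo:count}]
Let $V$ be the group of maps $f:I\rightarrow\{\pm1\}$ such that $f(i)=f(j)$ whenever $E_i\cap E_j\not\subset\Sep$. These are the maps that are constant on each $I_C$. So $V$ has $2^c$ elements, where $c$ is the number of components $C$. The components of $D$ through a point $z\in\Sep$ are all exceptional, by Lemma \ref{lem:separator}\,b). They fall into two non empty classes, with $\lambda_j/\lambda_i$ positive within a class and negative across the classes. By Lemma \ref{lem:separator}\,a), each $f\in V$ is constant on each class; let $\delta f(z)$ be the product of its two values. Then $\delta f$ is locally constant on $\Sep$, and we get a homomorphism $\delta:V\rightarrow\{\pm1\}^s$.

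If $\delta f=1$, then $f(i)=f(j)$ whenever $E_i\cap E_j\neq\emptyset$. As $E$ is connected, the kernel of $\delta$ consists of the two constant maps. Now take a locally constant map $\varphi:\Sep\rightarrow\{\pm1\}$. For $z\in D_i\cap D_j$, put $c_{ij}(z)=\varphi(z)$ if $z\in\Sep$ and $\lambda_j/\lambda_i<0$, and $c_{ij}(z)=1$ otherwise. This is locally constant, because a nodal component is either contained in a block or disjoint from $\Sep$. It is a cocycle, by the description of the two classes. Lemma \ref{lem:cocycle} gives $f\in V$ with $\delta f=\varphi$. Therefore $2^c=2\cdot2^s$.
\end{proof}

\section{A Maximum Principle for Residues}

We obtain Theorem \ref{teo:main} from the following statement, in which nodal components play no role.

\begin{proposition}
\label{pro:maximum}
For every non empty subset $I_0\subset I$, there are $i\in I_0$ and $j\in J\setminus I_0$ such that $D_i\cap D_j\neq\emptyset$ and $\Real(\lambda_j/\lambda_i)>0$.
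\end{proposition}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Apply Proposition \ref{pro:maximum} to $I_0=I_C$. By Lemma \ref{lem:separator}\,a), there is a point of $D_i\cap D_j$ outside $\Sep$. It belongs to $C$, since $i\in I_C$. If $j$ were in $I$, it would then be in $I_C$, which is not the case. So $j\in J\setminus I$ and, by Lemma \ref{lem:divisor}, $H=D_j$ is the strict transform of an invariant hypersurface $H_0$ of ${\mathcal F}_0$. The set $H\cap E$ is connected, it meets $C$, and it avoids $\Sep$ by Lemma \ref{lem:separator}\,b). Hence $H\cap E\subset C$.
\end{proof}

\subsection{Lines in the Fibers}

\begin{lemma}
\label{lem:lines}
There are holomorphic maps $\gamma_i:{\mathbb P}^1\rightarrow E_i$ and real numbers $m_i>0$, for $i\in I$, such that the image of $\gamma_i$ lies in no $D_j$ with $j\neq i$, and the divisor $A=\sum_{k\in I}m_kE_k$ satisfies $A\cdot\gamma_i<0$ for every $i\in I$.
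\end{lemma}
\begin{proof}
Work over a ball $B$ with $\pi^{-1}(B)\subset M$. Let $\sigma_k=\pi_{k+1}\circ\cdots\circ\pi_N$ be the map to $M_k$. The total transform $T_k=\sigma_k^*P_k$ is an effective divisor, supported in $E$ and containing $E_k$.

Choose $q\in E_i\cap\pi^{-1}(B)$ on no other component of $D$. Then $\sigma_i$ is an isomorphism over a neighborhood of $\sigma_i(q)\in P_i$. The fiber of $\pi_i$ through $\sigma_i(q)$ is a projective space of positive dimension; take a line in it through $\sigma_i(q)$. Let $\gamma_i:{\mathbb P}^1\rightarrow E_i$ parametrize the strict transform of this line by $\sigma_i$. Its image contains $q$, so it lies in no other $D_j$.

For $k<i$, the map $\sigma_k\circ\gamma_i$ is constant, hence $T_k\cdot\gamma_i=0$. We also have $T_i\cdot\gamma_i=-1$, since ${\mathcal O}(P_i)$ restricts to ${\mathcal O}(-1)$ on the fibers of $P_i$. Thus $A=\sum_{k\in I}\epsilon^kT_k$ satisfies
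$$
A\cdot\gamma_i=-\epsilon^i+O(\epsilon^{i+1}),
$$
and any small enough $\epsilon>0$ will do.
\end{proof}

\subsection{End of the Proof}
We prove Proposition \ref{pro:maximum}. Put $m_j=0$ for $j\in J\setminus I$, and choose $i\in I_0$ with $\vert\lambda_i\vert/m_i$ as large as possible. Lemmas \ref{lem:index} and \ref{lem:lines} give
$$
\sum_{j\in J}\left(\Real\frac{\lambda_j}{\lambda_i}-\frac{m_j}{m_i}\right)D_j\cdot\gamma_i
=-\frac{A\cdot\gamma_i}{m_i}>0.
$$
The term $j=i$ vanishes, and $D_j\cdot\gamma_i\geq0$ for $j\neq i$. Hence there is $j\neq i$ with
$$
D_j\cdot\gamma_i>0\quad\text{and}\quad\Real\frac{\lambda_j}{\lambda_i}>\frac{m_j}{m_i}\geq0.
$$
The first inequality shows that $D_i\cap D_j\neq\emptyset$. If $j$ were in $I_0$, the second one would give $\vert\lambda_j\vert/m_j>\vert\lambda_i\vert/m_i$, contrary to the choice of $i$. \qed

\begin{remark}
The proof gives slightly more than Theorem \ref{teo:main}: the hypersurface $H$ meets some $E_i$, with $i\in I_C$, along a component of $\operatorname{Sing}({\mathcal F})$ whose quotient of residues has positive real part. For GH-foliations, this extends to any dimension the sign condition found in dimension two in \cite{CR,MM}.
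\end{remark}

\end{document}
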